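\documentclass{amsproc}
\usepackage{amssymb,amsmath}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\As}{\mathrm{As}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Symp}{\mathrm{Sp}}
\newcommand{\BF}{\mathbf{F}}
\newcommand{\BH}{\mathbf{H}}
\newcommand{\BR}{\mathbf{R}}
\newcommand{\BZ}{\mathbf{Z}}
\newcommand{\SO}{\mathcal{O}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\nd}{\mathrm{d}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Up}{\varUpsilon}
\newcommand{\wt}{\widetilde}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\begin{document}

\title{On the Third Moment of $L(1/2,\As(f))$}
\author{Claude}
\date{Autonomous unpublished manuscript}

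\begin{abstract}
Fix a real quadratic field of narrow class number one and odd discriminant $D$. For $f$ running over the Hilbert cuspidal eigenforms of level one and weight $(k,k)$, we evaluate the third moment of central Asai $L$-values, with no average over $k$:
\[
{\sum}_f\,\omega_f L(1/2,\As(f))^3=P_6\big(\log(k\sqrt D/4\pi)\big)+O(\log^2k).
\]
Here $\omega_f$ are the normalized harmonic weights and $P_6$ is the polynomial of degree $6$ predicted by the moment conjectures. For almost all $k$ the error is $O(k^{-1/2+\ve})$. The proof rests on a mean square bound for a thin set of Fourier coefficients of a theta series on $\Symp_4$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Throughout, $\BF=\mathbf Q(\sqrt D)$ is a real quadratic field of narrow class number one and odd discriminant $D$, and $\SO$ is its ring of integers. For even $k$, write $H_k$ for the set of normalized cuspidal Hecke eigenforms of weight $(k,k)$ on $\SL_2(\SO)$. It has $\asymp k^2$ elements. We denote the Hecke eigenvalues of $f\in H_k$ by $\lambda_f(\nu)$, and scale the harmonic weights $\omega_f$ so that their sum tends to $1$ (see \eqref{eq: omega}).

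The series
\[
L(s,\As(f))=\zeta(2s)\sum_{n\in\BZ_+}\lambda_f(n)n^{-s}
\]
goes back to Asai \cite{Asai} in 1977. By Ramakrishnan \cite{Ram} and Krishnamurthy \cite{Kri}, it is an automorphic $L$-function on $\mathrm{GL}_4$. Its analytic conductor at $s=1/2$ is $\asymp k^2$.

In 2024, Luo \cite{Luo2} bounded the mean square of the central values by $k^{\ve}$. In 2026, Li and Qi \cite{LQ1} found asymptotic formulae for the first two moments, the second with error $O(k^{-1/2+\ve})$, and read off from them that the family is symplectic. They also proved in \cite{LQ2} the bound $O(k^{3/2+\ve})$ for a cuspidal analogue of the fourth moment. (All these are quoted in our normalization.) For the third moment, Luo's bound and convexity give $O(k^{1/2+\ve})$, and as far as we know even the bound $O(k^{\ve})$ has remained open.

We prove the conjectured asymptotic formula for the third moment. Put $\delta_D(s)=1+D^{-3/2-s}$, $\xi(s)=\pi^{-s/2}\Gamma(s/2)\zeta(s)$, and
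\[
Z(s_1,s_2,s_3)=\delta_D(s_1+s_2+s_3)\prod_j\xi(1+2s_j)\prod_{i<j}\zeta(1+s_i+s_j).
\]
The recipe of Conrey, Farmer, Keating, Rubinstein, and Snaith \cite{CFKRS} leads to
\begin{equation}\label{eq: P6}
P_6(x)=\lim_{t_1,t_2,t_3\to0}\ \sum_{\sigma_1,\sigma_2,\sigma_3=\pm1}Z(\sigma_1t_1,\sigma_2t_2,\sigma_3t_3)\,e^{x(\sigma_1t_1+\sigma_2t_2+\sigma_3t_3)},
\end{equation}
a polynomial of degree $6$ with leading coefficient $(1+D^{-3/2})/45$. Define $E(k)$ by
\[
\sum_{f\in H_k}\omega_fL(1/2,\As(f))^3=P_6\bigg(\log\frac{k\sqrt D}{4\pi}\bigg)+E(k).
\]

\begin{theorem}\label{thm: every}
For every even $k\geqslant4$ we have $E(k)=O_{\BF}(\log^2k)$. In particular, as $k\to\infty$,
\[
\sum_{f\in H_k}\omega_fL(1/2,\As(f))^3\sim\frac{1+D^{-3/2}}{45}\log^6k.
\]
\end{theorem}

Outside a sparse set of weights, we save a power of $k$ and so detect all the coefficients of $P_6$.

\begin{theorem}\label{thm: almost all}
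We have
\[
\sum_{4\leqslant k\leqslant Q,\ 2|k}|E(k)|^2\ll_{\BF,\ve}Q^{\ve}.
\]
Hence, for $0<\delta<1/2$, we have $|E(k)|\leqslant k^{-\delta}$ for all but $O(Q^{2\delta+\ve})$ even $k\leqslant Q$.
\end{theorem}

\begin{remark}
The family of quadratic Dirichlet $L$-functions has the same symmetry type, and its size too is comparable with its conductor. Its third moment was evaluated by Soundararajan \cite{Sound}. For symmetric squares of elliptic cusp forms, Das and Khan \cite{DK} evaluated the third moment with an additional average over the weight.
\end{remark}

\begin{remark}
We do not obtain a power saving for every $k$. Also, the sign of $L(1/2,\As(f))$ is unknown, and the theorems concern its cube rather than the cube of its absolute value.
\end{remark}

\subsection*{Remarks on the Proof}

The works \cite{Luo2,LQ1,LQ2} start from the Petersson formula. We instead write two of the three $L$-values as Asai periods, regard the third as a sum of Hecke operators, and apply the pre-trace formula. The polynomial $P_6$ comes from the triangular matrices together with the matrices $\gamma$ whose Galois conjugate is $\pm\gamma$. Both kinds contribute to its leading coefficient.

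What is left is a sum of Fourier coefficients $a(T)$ of a theta series on $\Symp_4$. A Parseval argument would control the $a(T)$ on average over all $k^3$ matrices $T$ of size $k$. However, our sum runs over only $k^2$ of them, which lie in a rational plane, and we cannot afford to lose any power of $k$. The main point is that the mean square over this plane obeys the expected bound (Proposition \ref{prop: mean square}). The plane singles out one theta component of each Fourier--Jacobi coefficient. Moving along a low horocycle rotates this component through the lines of a finite symplectic plane, and Lemma \ref{lem: sieve} shows that no vector can be concentrated on many of these lines.

The theta series is of the type introduced by Yoshida \cite{Yoshida}, and Nelson \cite{Nelson} used the theta correspondence to study second moments of periods. We also borrow the theta decomposition of Eichler and Zagier \cite{EZ}, the averaging of norms of Fourier--Jacobi coefficients of Kohnen and Skoruppa \cite{KS}, and the removal of degenerate terms by a differential operator, as in Kudla and Rallis \cite{KR}. Lemma \ref{lem: sieve} is akin to the completeness relation for the mutually unbiased bases of \cite{WF}.

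\subsection*{Notation}

Implied constants may depend on $\BF$ and on the small number $\ve>0$, which may change from line to line. A quantity is negligible if it is $O_A(k^{-A})$ for all $A$. We write $e(x)=\exp(2\pi ix)$, and $h\sim H$ in a range of variables means $H\leqslant h<2H$. We assume that $k$ is large, and set
\[
\kappa=k-1,\qquad K=k\sqrt D/4\pi.
\]

\section{Preliminaries}

\subsection{Basic Notation}

A prime denotes Galois conjugation in $\BF$. For $z=x+iy$ in the upper half-plane $\BH$, put $\nd\mu(z)=\nd x\,\nd y/y^2$ and $g_z=y^{-1/2}\left(\begin{smallmatrix}y&x\\0&1\end{smallmatrix}\right)$. The Cayley transform sends $g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\SL_2(\BR)$ to $\left(\begin{smallmatrix}\alpha&\beta\\\bar\beta&\bar\alpha\end{smallmatrix}\right)\in\mathrm{SU}(1,1)$, where
\[
\alpha(g)=\tfrac12(a+d+ib-ic),\qquad\beta(g)=\tfrac12(a-d-ib-ic).
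\]
Thus $|\alpha(g)|^2=1+|\beta(g)|^2=(\|g\|^2+2)/4$.

For a pair $\bx=(A,B)$ of real $2\times2$ matrices, put
\[
\langle A,B\rangle=\det(A+B)-\det A-\det B,\qquad T(\bx)=\begin{pmatrix}\det A&\langle A,B\rangle/2\\\langle A,B\rangle/2&\det B\end{pmatrix}.
\]
If $T(\bx)$ is positive definite, there are unique $z_{\bx},w_{\bx}\in\BH$ such that $A$ and $B$ span the plane $g_{z_{\bx}}(\BR\cdot\mathrm{SO}_2)g_{w_{\bx}}^{-1}$. Every non-zero matrix in this plane maps $w_{\bx}$ to $z_{\bx}$. For $p_1,p_2\in\SL_2(\BR)$, the points attached to $p_1^{-1}\bx p_2$ are $p_1^{-1}z_{\bx}$ and $p_2^{-1}w_{\bx}$.

\subsection{Hilbert Cusp Forms}

Choose a unit $\epsilon$ with $\epsilon>0>\epsilon'$, so that $\epsilon\sqrt D$ is a totally positive generator of the different. For $f\in H_k$ consider
\[
F_f(z)=y^kf(\epsilon z,\epsilon'\bar z)=\sum_{\nu}\lambda_f(\nu)W_\nu(z),\qquad W_\nu(z)=y^k(\nu\nu')^{\kappa/2}e\Big(\frac{\nu z-\nu'\bar z}{\sqrt D}\Big),
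\]
where $\nu$ runs over the totally positive integers. The eigenvalues are real, and the trivial bound $\lambda_f(n)\ll n^{1+\ve}$ for $n\in\BZ_+$ will be enough. With $\|f\|$ the Petersson norm for $\nd\mu\times\nd\mu$, we define
\begin{equation}\label{eq: omega}
\omega_f=\frac{\Omega_k}{\|f\|^2},\qquad\Omega_k=\frac{D^{k-1/2}\Gamma(k-1)^2}{(4\pi)^{2k-2}}.
\end{equation}
The weight in \cite{LQ1} is $\kappa^2D^{3/2}\omega_f$. The Petersson formula \cite{Luo1} gives $\sum_f\omega_f=1+o(1)$.

The reproducing kernel for cusp forms and its Hecke translates are classical (see \cite{Shimizu}). After conjugation by $\mathrm{diag}(\epsilon,1)$, they give the pre-trace formula
\begin{equation}\label{eq: pre-trace}
\begin{split}
&\sum_{f\in H_k}\frac{\lambda_f(n)}{\|f\|^2}F_f(z)\overline{F_f(w)}\\
&\qquad=\frac1{2n}\Big(\frac{\kappa}{4\pi}\Big)^2\sum_{\substack{\gamma\in\mathrm M_2(\SO)\\\det\gamma=n}}\alpha\Big(\frac{g_z^{-1}\gamma g_w}{\sqrt n}\Big)^{-k}\,\overline{\alpha\Big(\frac{g_z^{-1}\gamma'g_w}{\sqrt n}\Big)}^{\,-k}
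\end{split}
\end{equation}
for $n\in\BZ_+$. The series converges absolutely and locally uniformly.

\subsection{Asai $L$-functions}

By \cite{Asai}, the function
\[
\Lambda(s)=D^{s/2}(2\pi)^{-2s}\Gamma(s)\Gamma(s+\kappa)L(s,\As(f))
\]
is invariant under $s\to1-s$, and $s(1-s)\Lambda(s)$ is entire and of rapid decay in vertical strips. For a function $\psi$ on $\BR_+$, put $\wt\psi(s)=\int_0^\infty\psi(y)y^{-s-1}\nd y$ and
\[
L_f(\psi)=\sum_{n\in\BZ_+}\frac{\lambda_f(n)}{\sqrt n}V_\psi(n),
\]
where
\begin{equation}\label{eq: V}
V_\psi(x)=\int_0^\infty\psi\Big(\frac{Kt}{kx}\Big)\frac{t^{k-3/2}e^{-t}}{\Gamma(k-1/2)}\nd t=\frac1{2\pi i}\int_{(2)}\wt\psi(s)\Gamma_k(s)x^{-s}\nd s,
\end{equation}
\[
\Gamma_k(s)=\Big(\frac{\sqrt D}{4\pi}\Big)^s\frac{\Gamma(k-1/2+s)}{\Gamma(k-1/2)}\ll k^{\mathrm{Re}(s)}.
\]
Define $\Psi$ by
\[
\wt\Psi(s)=\xi(1+2s)G(s),\qquad G(s)=2(1-4s^2)/s,\qquad\mathrm{Re}(s)>0.
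\]
As $G$ is odd and vanishes at $\pm1/2$, integrating $\Lambda(1/2+s)G(s)$ along $\mathrm{Re}(s)=\pm2$ gives the approximate functional equation
\begin{equation}\label{eq: AFE}
L(1/2,\As(f))=L_f(\Psi).
\end{equation}

\begin{defn}
A \emph{block of height $Y$} is a function $\psi=(1-2y\partial_y)\psi_0$, where $\psi_0\in C_c^\infty[Y/2,2Y]$ is real-valued and $(y\partial_y)^j\psi_0\ll_j1$.
\end{defn}

We have $\Psi=(1-2y\partial_y)\Psi_0$ with $\wt\Psi_0(s)=2(1+2s)\xi(1+2s)/s$. Contour shifts give $(y\partial_y)^j\Psi_0(y)\ll_j\ell(y)$, where $\ell(y)=\min\{y^{A_0},\log(2+y)\}$ and $A_0$ is a constant that we fix as large as needed. A dyadic partition of $\Psi_0$ therefore gives
\begin{equation}\label{eq: dyadic}
\Psi=\sum_{Y\in2^{\BZ}}\ell(Y)\psi_Y,
\end{equation}
where $\psi_Y$ is a block of height $Y$, independent of $k$.

Let $\psi$ be a block of height $Y$. The first integral in \eqref{eq: V} shows that $V_\psi(x)\ll1$, and that
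\begin{equation}\label{eq: support of V}
V_\psi(x)\ll_Ak^{-A}(1+xY/K)^{-A}\qquad\text{unless }\ 1/4\leqslant xY/K\leqslant4.
\end{equation}
Fix a real $\eta\in C_c^\infty(\BR)$ of integral $1$, and attach to $\psi$ the function
\[
\chi(x+iy)=\eta(x)y^{1/2}\psi(Yy).
\]
Its support and derivatives are bounded uniformly in $Y$. If $\chi_0$ is attached to $\psi_0$ in the same way, then
\begin{equation}\label{eq: chi derivative}
\chi=2\partial_x(x\chi_0)-2(x\partial_x+y\partial_y)\chi_0.
\end{equation}
Both vector fields here come from the action of $\SL_2(\BR)$ on $\BH$.

For a continuous function $F$ on $\BH$ of period $1$,
\begin{equation}\label{eq: unfolding}
\frac1{\sqrt Y}\int_0^1\!\!\int_{\BH}F(g_{t+iY}z)\chi(z)\,\nd\mu(z)\,\nd t=\int_0^\infty\!\!\int_0^1F(x+iy)y^{1/2}\psi(y)\frac{\nd x\,\nd y}{y^2}.
\end{equation}
When $F=F_f$, the $x$-integral keeps only the rational $\nu$, and \eqref{eq: unfolding} equals
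\begin{equation}\label{eq: period}
(\sqrt D/4\pi)^{k-1/2}\Gamma(k-1/2)L_f(\psi).
\end{equation}

\subsection{Orbital Integrals}

Let $\chi_1,\chi_2$ be attached to blocks. For $g_1,g_2\in\SL_2(\BR)$ define
\[
I(g_1,g_2)=\Big(\frac{\kappa}{4\pi}\Big)^2\iint_{\BH^2}\frac{\chi_1(z)\chi_2(w)\,\nd\mu(z)\,\nd\mu(w)}{\alpha(g_z^{-1}g_1g_w)^k\,\overline{\alpha(g_z^{-1}g_2g_w)}^{\,k}}.
\]
The following lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem: orbital}
Let $C_0$ be a large constant, and put $\rho=(\|g_1\|+\|g_2\|)/C_0$.

{\rm(1)} If $\rho>1$, then $I(g_1,g_2)\ll k^2(2\rho)^{-k}$, and the main terms below vanish.

{\rm(2)} If $\rho\leqslant1$ and $g_1=\pm g_2$, then
\[
I(g_1,g_2)=\frac{\kappa}{4\pi}\int_{\BH}\chi_1(g_1w)\chi_2(w)\,\nd\mu(w)+O(1).
\]

{\rm(3)} Let $\rho\leqslant1$, and suppose that the traceless part of $\delta=g_1g_2^{-1}$ has norm $u>0$. If $\delta$ is elliptic with fixed point $z_0$ and $\alpha(g_{z_0}^{-1}\delta g_{z_0})=e^{i\theta}$, then
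\[
I(g_1,g_2)=\frac{e^{-i\kappa\theta}}{2i\sin\theta}\chi_1(z_0)\chi_2(g_2^{-1}z_0)+O\Big(\frac1{ku^2}\Big).
\]
If $\delta$ is not elliptic, the same holds with no main term.
\end{lem}

\section{Initial Reductions}

By \eqref{eq: AFE} and \eqref{eq: dyadic}, we have to study
\[
\mathcal M(\psi_1,\psi_2,\psi_3)=\sum_{f\in H_k}\omega_fL_f(\psi_1)L_f(\psi_2)L_f(\psi_3)
\]
for blocks $\psi_j$ of heights $Y_j$. Since $\mathcal M$ is symmetric, we may order the heights. In \S\ref{sec: final} we shall also truncate them. So assume that
\begin{equation}\label{eq: order}
k^{-1}\ll Y_2\leqslant Y_1\leqslant Y_3\ll k^8,
\end{equation}
and put
\[
P=Y_1Y_2,\qquad R=Y_1/Y_2,\qquad X=k/Y_3,\qquad V_3=V_{\psi_3}.
\]
The symbol $\Up$ stands for a bounded power of $1+1/Y_2$, not always the same. Its exponent does not depend on $A_0$, so it will be absorbed by $\ell(Y_2)$.

\subsection{Application of the Pre-trace Formula}

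Write $p_j=g_{x_j+iY_j}$. By \eqref{eq: pre-trace}, \eqref{eq: unfolding}, and \eqref{eq: period},
\begin{equation}\label{eq: geometric}
\mathcal M=\frac{c_k}{2\sqrt P}\sum_n\frac{V_3(n)}{n^{3/2}}\int_0^1\!\!\int_0^1\sum_{\det\gamma=n}I\Big(\frac{p_1^{-1}\gamma p_2}{\sqrt n},\frac{p_1^{-1}\gamma'p_2}{\sqrt n}\Big)\nd x_1\nd x_2,
\end{equation}
where
\[
c_k=\frac{4\pi\Gamma(k-1)^2}{\Gamma(k-1/2)^2}=\frac{4\pi}{\kappa}\Big(1+O\Big(\frac1k\Big)\Big).
\]
Write $\gamma=(M+\sqrt DN)/2$, with $M,N\in\mathrm M_2(\BZ)$ and $M\equiv N\pmod2$. Then $\det\gamma=n$ means that
\[
\langle M,N\rangle=0,\qquad l+Dh=4n,\qquad\text{where }\ l=\det M,\quad h=\det N.
\]
We split \eqref{eq: geometric} as
\[
\mathcal M=\mathcal M_{\mathrm{diag}}+\mathcal M_{\mathrm{cent}}+\mathcal M_{\mathrm{reg}}.
\]
The diagonal part $\mathcal M_{\mathrm{diag}}$ comes from the upper triangular $\gamma$. The central part $\mathcal M_{\mathrm{cent}}$ comes from the other $\gamma$ with $M=0$ or $N=0$. The regular part $\mathcal M_{\mathrm{reg}}$ is the rest.

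\subsection{Reductions}

Define three trilinear forms in $(\psi_1,\psi_2,\psi_3)$ by
\begin{align*}
\mathcal D&=\frac1{(2\pi i)^3}\iiint_{(1)}\delta_D(s_1+s_2+s_3)\prod_{i<j}\zeta(1+s_i+s_j)\prod_j\wt\psi_j(s_j)\Gamma_k(s_j)\,\nd s_j,\\
\mathcal C&=\frac1{2\pi i}\int_{(2)}\wt\psi_1(s)\wt\psi_2(s)\wt\psi_3(s)\Gamma_k(s)\delta_D(s)\frac{\xi(2s)\zeta(1+2s)}{\xi(1+2s)}\nd s,\\
\mathcal B&=\frac1{(2\pi i)^2}\int_{\mathrm{Re}(s)=2}\int_{\mathrm{Re}(v)=1}J(s,v)\,\nd v\,\nd s,
\end{align*}
where
\[
J(s,v)=\wt\psi_1(s)\wt\psi_2(s)\frac{\xi(2s)}{\xi(1+2s)}\wt\psi_3(v)\Gamma_k(v)\delta_D(v)\zeta(1+v-s)\zeta(1+v+s).
\]
The forms $\mathcal D$ and $\mathcal C$ are symmetric. Because of the pole at $v=s$, the integral of $J$ over contours with $\mathrm{Re}(v)>\mathrm{Re}(s)$ is $\mathcal C+\mathcal B$.

\begin{defn}
For $h,l\in\BZ_+$, define the elliptic coefficient
\begin{equation}\label{eq: a(h,l)}
a(h,l)=\frac1{\sqrt P}\int_0^1\!\!\int_0^1\sum_{\bx}\chi_1(p_1^{-1}z_{\bx})\chi_2(p_2^{-1}w_{\bx})\,\nd x_1\nd x_2,
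\end{equation}
where $\bx=(M,N)$ runs over the integral pairs with $M\equiv N\pmod2$, $\langle M,N\rangle=0$, $\det M=l$, and $\det N=h$.
\end{defn}

The number $a(h,l)$ does not depend on $k$, and it vanishes unless $4\,|\,h+l$. Exchanging $M$ and $N$ shows that $a(h,l)=a(l,h)$.

The two theorems will follow from the next five statements.

\begin{lem}\label{lem: diag}
We have $\mathcal M_{\mathrm{diag}}=\mathcal D$.
\end{lem}

\begin{lem}\label{lem: main term}
We have $(\mathcal D+\mathcal C+3\mathcal B)(\Psi,\Psi,\Psi)=P_6(\log K)+O(k^{-1+\ve})$.
\end{lem}

\begin{lem}\label{lem: cent}
We have $\mathcal M_{\mathrm{cent}}=\mathcal C+\mathcal B+O(\Up k^{-1/2})$.
\end{lem}

\begin{lem}\label{lem: reg}
We have $\mathcal M_{\mathrm{reg}}=\mathcal E_k+O(\Up k^{-1/2+\ve})$, where
\begin{equation}\label{eq: Ek}
\mathcal E_k=-\frac{c_k}4\sum_{h,l\in\BZ_+}\frac{V_3(n)}{n^{3/2}}\frac{\sin\kappa\theta}{\sin\theta}a(h,l),
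\end{equation}
with $n=(l+Dh)/4$ and $\theta=2\arctan\sqrt{Dh/l}$.
\end{lem}

\begin{proposition}\label{prop: mean square}
For $h=h_1h_2^2$ with $h_1$ square-free, put
\[
C(h)=\tau(h_1)h_2\prod_{p|h}(1+1/p),
\]
where $\tau$ is the divisor function. Then for $1\leqslant H\leqslant L$,
\[
\sum_{h\sim H}\frac1{C(h)}\sum_{l\sim L}|a(h,l)|^2\ll\Up H^{1/2}L^{5/2}\log^2(2L).
\]
\end{proposition}

\section{Evaluation of the Main Terms: Proof of Lemmas \ref{lem: diag} and \ref{lem: main term}}

\subsection{Proof of Lemma \ref{lem: diag}}

For $\gamma=\left(\begin{smallmatrix}a&b\\0&d\end{smallmatrix}\right)$, the summand in \eqref{eq: pre-trace} is
\[
\frac{(4n\,\mathrm{Im}(z)\,\mathrm{Im}(w))^k}{(dz-a\bar w-b)^k(d'\bar z-a'w-b')^k}.
\]
For non-real $z_1,z_2$, Poisson summation gives
\[
\sum_{b\in\SO}\frac1{(z_1-b)^k(z_2-b')^k}=\frac{(2\pi)^{2k}}{\Gamma(k)^2D^{k-1/2}}\sum_\nu|\nu\nu'|^{\kappa}e\Big(\frac{\nu z_1-\nu'z_2}{\sqrt D}\Big),
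\]
summed over $\nu\in\SO$ with $\nu\,\mathrm{Im}(z_1)>0>\nu'\,\mathrm{Im}(z_2)$. So the triangular part of \eqref{eq: pre-trace} is
\[
\frac1{2\Omega_k}\sum_{ad=n}\sum_\nu W_{\nu d}(z)\overline{W_{\nu a}(w)},
\]
with $\nu d$ totally positive. Applying \eqref{eq: unfolding} in $z$ and $w$, we get
\[
\mathcal M_{\mathrm{diag}}=\frac12\sum_{\nu,a,d}\frac{V_{\psi_1}(\nu d)}{\sqrt{\nu d}}\frac{V_{\psi_2}(\nu a)}{\sqrt{\nu a}}\frac{V_{\psi_3}(ad)}{\sqrt{ad}},
\]
where $\nu,a,d\in\SO$ satisfy $\nu d,\nu a,ad\in\BZ_+$. These conditions make $\nu^2,a^2,d^2$ rational, so they say that $(\nu,a,d)$ lies in $\pm\BZ_+^3$ or in $\pm\sqrt D\,\BZ_+^3$. The lemma follows on inserting \eqref{eq: V}.

\subsection{Proof of Lemma \ref{lem: main term}}

All the integrands now decay exponentially on vertical lines, and $G(1/2)=0$ cancels the pole of $\xi(2s)$. Move the contours to distance $O(\ve)$ from the imaginary axis, keeping $0<\mathrm{Re}(v)<\mathrm{Re}(s)$ in $\mathcal B$ and taking $\mathrm{Re}(s_j)=j\ve$ in $\mathcal D$. There Stirling's formula gives $\Gamma_k(s)=K^s+O(k^{-1+\ve}(1+|s|)^2)$, so we may replace $\Gamma_k(s)$ by $K^s$ everywhere. The integrand of $\mathcal D$ becomes
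\[
\mathcal F=Z(s_1,s_2,s_3)K^{s_1+s_2+s_3}G(s_1)G(s_2)G(s_3).
\]
Its only poles are along $s_j=0$ and $s_i+s_j=0$. Since $G$ is odd and $\xi(1-2s)=\xi(2s)$,
\[
\mathop{\mathrm{Res}}_{s_i=-s_j}\mathcal F=-J(s_j,s_m),\qquad\{i,j,m\}=\{1,2,3\}.
\]

We shift the variables in turn to real part $-2$. Each shifted integral is $O(1/k)$. When $s_1$ is shifted, the pole at $-s_2$ contributes $-\mathcal C-\mathcal B$ and the pole at $-s_3$ contributes $-\mathcal B$. In the residue at $s_1=0$ we shift $s_2$. The pole at $-s_3$ contributes
\[
-\frac1{2\pi i}\int_{(3\ve)}\mathop{\mathrm{Res}}_{v=0}J(s,v)\,\nd s=-\mathcal B+O(1/k),
\]
as one sees by moving the contours of $\mathcal B$ to $\mathrm{Re}(s)=2$ and $\mathrm{Re}(v)=-1$. Finally we shift $s_3$, and obtain
\begin{equation}\label{eq: iterated}
\mathcal D+\mathcal C+3\mathcal B=\mathop{\mathrm{Res}}_{s_3=0}\mathop{\mathrm{Res}}_{s_2=0}\mathop{\mathrm{Res}}_{s_1=0}\mathcal F+O(k^{-1+\ve}).
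\end{equation}

The iterated residue is an integral over the circles $|s_j|=j/100$. So it is the limit, as $t_j\to0$ with the $t_j^2$ distinct and non-zero, of the same integral with $G(s_j)$ replaced by
\[
G_j(s_j)=\frac{2s_j(1-4s_j^2)}{(s_j^2-t_j^2)(1-4t_j^2)}.
\]
The function $G_j$ is odd, vanishes at $0$, and has residue $1$ at $\pm t_j$. Take residues in $s_1,s_2,s_3$ in this order. The poles $s_j=\pm t_j$ give the sum in \eqref{eq: P6}. Any other pole is of the form $s_j=-s_i$, with $i<j$ and $s_i=\pm t_i$. Its residue is $G_j(\mp t_i)$ times an even function of $t_i$, so the two signs cancel. Hence the residue in \eqref{eq: iterated} is $P_6(\log K)$.

The leading term of $P_6(x)$ is therefore $\delta_D(0)$ times the iterated residue of $e^{x(s_1+s_2+s_3)}\prod_js_j^{-2}\prod_{i<j}(s_i+s_j)^{-1}$. This residue is $(\frac1{18}-\frac1{24}+\frac1{120})x^6=x^6/45$.

\section{Analysis for the Remaining Matrices: Proof of Lemmas \ref{lem: cent} and \ref{lem: reg}}

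Put $\|A\|_*=\|p_1^{-1}Ap_2\|$. The number of $\gamma$ with $\|\gamma\|_*,\|\gamma'\|_*\leqslant t$ is bounded by a polynomial in $k$ and $t$. So by \eqref{eq: support of V} and Lemma \ref{lem: orbital} (1), we may assume, with negligible error, that
\begin{equation}\label{eq: range}
n\asymp X,\qquad\|M\|_*,\|N\|_*\ll\sqrt X.
\end{equation}
We carry out the counting for $Y_2\geqslant1$. In general, replacing $Y_j$ by $\max\{Y_j,1\}$ changes $\|\cdot\|_*$ by a factor at most $\Up$, so the same counts hold with an extra factor $\Up$.

If $\|A\|_*\ll U$, then the entries of $A$ satisfy
\begin{equation}\label{eq: box}
a_A\ll U\sqrt R,\qquad b_A\ll U\sqrt P,\qquad c_A\ll U/\sqrt P,\qquad d_A\ll U/\sqrt R.
\end{equation}
As $\gamma$ is not upper triangular, \eqref{eq: range} forces $1\leqslant R\leqslant P\ll X$.

\subsection{Proof of Lemma \ref{lem: cent}: the Central Case}

Here $\gamma=\gamma_0$ or $\gamma=\sqrt D\gamma_0$, with $\gamma_0\in\mathrm M_2(\BZ)$. By \eqref{eq: box}, there are $O(X^2)$ such matrices in the range \eqref{eq: range}. So the error in Lemma \ref{lem: orbital} (2), and that in replacing $c_k\kappa/4\pi$ by $1$, contribute $O(X^{1/2}/k)=O(k^{-1/2})$.

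In the main terms we drop \eqref{eq: range} again. Consider $\gamma=\gamma_0$, and use the factor $1/2$ to make its lower left entry $c$ positive. The number of double cosets of such matrices under the integral translations is
\[
\rho(n,c)=\#\{a,d\ (\mathrm{mod}\,c):ad\equiv n\ (\mathrm{mod}\,c)\}=\sum_{m|(n,c)}m\,\varphi(c/m).
\]
After \eqref{eq: unfolding} and unfolding, these terms contribute
\begin{equation}\label{eq: central sum}
\sum_n\frac{V_3(n)}{n^{3/2}}\sum_{c\in\BZ_+}\rho(n,c)\int_{\BH}\phi_1\Big(\frac{ny}{c^2|z|^2}\Big)\phi_2(y)\,\nd\mu(z),
\end{equation}
where $\phi_j(y)=y^{1/2}\psi_j(y)$. By Mellin inversion for $\psi_1$, the integral is
\[
\frac1{2\pi i}\int_{(2)}\wt\psi_1(s)\wt\psi_2(s)\frac{\sqrt\pi\,\Gamma(s)}{\Gamma(1/2+s)}\Big(\frac n{c^2}\Big)^{1/2+s}\nd s.
\]
Moreover,
\[
\sum_{n,c}\frac{\rho(n,c)}{n^{1+v-s}c^{1+2s}}=\frac{\zeta(2s)}{\zeta(1+2s)}\zeta(1+v-s)\zeta(1+v+s)
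\]
for $\mathrm{Re}(v)>\mathrm{Re}(s)>1/2$. So \eqref{eq: central sum} is the integral of $J(s,v)/\delta_D(v)$ with $\mathrm{Re}(s)=2$ and $\mathrm{Re}(v)=3$. For $\gamma=\sqrt D\gamma_0$ we have $n=D\det\gamma_0$, and we get the same integral with the extra factor $D^{-3/2-v}$. The total is $\mathcal C+\mathcal B$.

\subsection{Proof of Lemma \ref{lem: reg}: the Regular Case}

Let $M^\iota$ be the adjugate of $M$. The condition $\langle M,N\rangle=0$ says that $NM^\iota=-MN^\iota$ is traceless, and hence
\[
\gamma\gamma'^{-1}=\frac{l-Dh+2\sqrt DNM^\iota}{l+Dh}.
\]
This matrix is elliptic exactly when $h,l>0$. In that case its fixed point is $z_{\bx}$, for $\bx=(M,N)$, and $\gamma'^{-1}z_{\bx}=w_{\bx}$. Its angle is $\pm\theta$, with $\theta$ as in \eqref{eq: Ek}, and the sign is reversed by $N\to-N$. So the main terms in Lemma \ref{lem: orbital} (3) add up to $\mathcal E_k$.

It remains to sum the errors. One of $l$ and $Dh$ is at least $2n$. We treat $l\geqslant2n$; the other case is the same with $M$ and $N$ exchanged. Then $p_1^{-1}Mp_2/\sqrt X$ and its inverse are bounded, so $u\asymp\|N\|_*/\sqrt X$. The orthogonality condition reads
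\begin{equation}\label{eq: orthogonal}
a_Md_N-b_Mc_N=c_Mb_N-d_Ma_N.
\end{equation}
If $a_N=c_N=d_N=0$, then $b_N\neq0$ and so $c_M=0$, which would make $\gamma$ upper triangular. Hence $\|N\|_*\gg1/\sqrt R$.

Let us count the pairs $(M,N)$ with $\|N\|_*\sim U$, where $1/\sqrt R\ll U\ll\sqrt X$. By \eqref{eq: box}, the four entries on the right of \eqref{eq: orthogonal} can be chosen in $O(XU^2)$ ways. Each of $(a_M,d_N)$ and $(b_M,c_N)$ has $O(X)$ possible values. If one of the two products on the left is non-zero, the divisor bound leaves $O(Xk^{\ve})$ choices for these four entries. If both vanish, there are $O(\sqrt{XR}\sqrt{XP})=O(XY_1)$ choices. Thus there are $O(k^{\ve}X^2U^2Y_1)$ pairs.

Summing over dyadic $U$ and using $Y_1\leqslant Y_3$, we find that the errors contribute
\[
\ll\frac1{kX^{3/2}}\sum_U\frac X{kU^2}\,k^{\ve}X^2U^2Y_1\ll\frac{X^{3/2}Y_1}{k^{2-\ve}}\ll k^{-1/2+\ve}.
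\]

\section{A Theta Series on $\Symp_4$}

The group $\Symp_4(\BR)$ acts on row vectors in $\BR^4=\BR^2\times\BR^2$ and preserves the form $[(c,c^*),(d,d^*)]=c\cdot d^*-d\cdot c^*$. For symmetric $S$ and invertible $U$, put
\[
\mathbf n(S)=\begin{pmatrix}1&S\\0&1\end{pmatrix},\qquad\mathbf m(U)=\begin{pmatrix}U&0\\0&{}^tU^{-1}\end{pmatrix},\qquad T[U]={}^tUTU.
\]
Let $r_1(g)\leqslant r_2(g)$ be the first two successive minima of the lattice $\BZ^4g$. We use two standard facts from reduction theory. First, there is a compact set $\Omega$ such that every $g$ lies in
\begin{equation}\label{eq: Siegel}
\Symp_4(\BZ)\,\mathrm{diag}(1/r_2,1/r_1,r_2,r_1)\,\Omega
\end{equation}
for some $0<r_1\leqslant r_2\leqslant1$, and then $r_j\asymp r_j(g)$. Second, in $\Symp_4(\BZ)\backslash\Symp_4(\BR)$ we have
\begin{equation}\label{eq: volume}
\mathrm{Vol}\{g:r_1(g)\sim r_1,\ r_2(g)\sim r_2\}\ll r_1^4r_2^2.
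\end{equation}

For a positive definite half-integral matrix $T$, define $a(T)$ by the right side of \eqref{eq: a(h,l)}, summed now over all $\bx\in\mathrm M_2(\BZ)^2$ with $T(\bx)=T$. Then $a(T[U])=a(T)$ for $U\in\mathrm{GL}_2(\BZ)$. The substitution $\bx=((M-N)/2,N)$ gives
\[
a(h,l)=a(T_{h,l}),\qquad T_{h,l}=\begin{pmatrix}(h+l)/4&-h/2\\-h/2&h\end{pmatrix},\qquad4\,|\,h+l.
\]

\begin{lem}\label{lem: theta}
Fix a smooth function $W$ of compact support in the cone of positive definite matrices. There is a smooth function $\Phi$ on $\Symp_4(\BZ)\backslash\Symp_4(\BR)$ with the following properties.

{\rm(1)} For positive definite $T$, the coefficient of $e(\mathrm{tr}\,TS)$ in the Fourier series of $\Phi(\mathbf n(S)\mathbf m(U))$ is $(\det U)^2W(T[U])a(T)$.

{\rm(2)} The function $\Phi(g)$, and its derivative along any fixed left-invariant vector field, are $O\big(\Up\,r_1(g)^{-2}r_2(g)^{-1}\big)$.
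\end{lem}

\subsection{Construction of $\Phi$}

Put $\phi(\bx)=W(T(\bx))\chi_1(z_{\bx})\chi_2(w_{\bx})$, extended by zero. This is a smooth function on $\mathrm M_2(\BR)^2$ whose support and derivatives are uniformly bounded. View $\bx$ as one matrix $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ whose entries are row vectors in $\BR^2$, and write $\bx\cdot U$ for the result of multiplying each entry by $U$. Then
\[
T(\bx\cdot U)=T(\bx)[U],\qquad\mathrm{tr}\,T(\bx)S=aS\cdot d-bS\cdot c.
\]
Consider
\begin{equation}\label{eq: theta}
\frac{(\det U)^2}{\sqrt P}\int_0^1\!\!\int_0^1\sum_{\bx\in\mathrm M_2(\BZ)^2}\phi\big((p_1^{-1}\bx p_2)\cdot U\big)e(\mathrm{tr}\,T(\bx)S)\,\nd x_1\nd x_2.
\end{equation}
By definition, it has the Fourier coefficients required in (1).

For $v=(c,c^*)$ and $w=(d,d^*)$ in $\BR^4$, put
\[
\widehat\phi(v,w)=\iint_{\BR^2\times\BR^2}\phi\begin{pmatrix}a&b\\c&d\end{pmatrix}e(a\cdot d^*-b\cdot c^*)\,\nd a\,\nd b.
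\]
Changes of variables give the following transforms, where $p\in\SL_2(\BR)$:
\begin{align*}
(\det U)^2\phi(\bx\cdot U)e(\mathrm{tr}\,T(\bx)S)&\ \longmapsto\ \widehat\phi(vg,wg),\qquad g=\mathbf n(S)\mathbf m(U),\\
\phi(\bx p)&\ \longmapsto\ \widehat\phi((v,w)p),\\
\phi(p_1^{-1}\bx)&\ \longmapsto\ Y_1^2e(x_1[v,w])\widehat\phi(\sqrt{Y_1}v,\sqrt{Y_1}w).
\end{align*}
Apply Poisson summation in $a$ and $b$, and integrate over $x_1$. As $Y_1^2=PR$, we find that \eqref{eq: theta} is the value at $g=\mathbf n(S)\mathbf m(U)$ of
\begin{equation}\label{eq: Phi}
R\sqrt P\sum_{\substack{v,w\in\BZ^4g\\{}[v,w]=0}}F(\sqrt Pv,\sqrt Rw),\qquad F(v,w)=\int_0^1\widehat\phi(v,w+xv/Y_2)\,\nd x.
\end{equation}

Define $\Phi(g)$ to be the part of \eqref{eq: Phi} with $v$ and $w$ linearly independent. It is smooth and left invariant under $\Symp_4(\BZ)$.

To prove (1), group the dependent pairs $((c,c^*)g,(d,d^*)g)$ according to $(c,d)$. There is a non-zero row vector $t$ orthogonal to both $c$ and $d$. The sum over a group is periodic in $S$, and is unchanged when a real multiple of ${}^tt\,t$ is added to $S$. So its $T$-th coefficient vanishes unless $tT\cdot t=0$, which is impossible for definite $T$. This proves (1).

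\subsection{The Pointwise Bound}

The seminorms of the Schwartz function $F$ are $O(\Up)$. We claim that
\begin{equation}\label{eq: balanced}
\iint_{E\times E}F(v,w)\,\nd v\,\nd w=0\qquad\text{for every subspace }E\subset\BR^4,
\end{equation}
where the case $E=0$ means that $F(0,0)=0$. Indeed, \eqref{eq: chi derivative} for $\chi_2$ shows that $\phi$ is a sum of two derivatives for the action $\bx\to\bx p$. So $\widehat\phi$ is a sum of two derivatives for the action $(v,w)\to(v,w)p$. This action preserves $E\times E$ and its measure, and the claim follows.

Property \eqref{eq: balanced} is stable under the action of $\Symp_4(\BR)$ and of its Lie algebra, so it is enough to bound $\Phi$ itself. It is also stable under dilation of $v$. Thus if $Y_2<1$, we may replace $F(v,w)$ by $Y_2F(Y_2v,w)$ and $P$ by $R$. So we assume that $P\geqslant R\geqslant1$, and suppress the factor $\Up$.

Absorbing the element of $\Omega$ in \eqref{eq: Siegel} into $F$, we may assume that $\varLambda=\BZ^4g$ has an orthogonal basis of lengths $r_1,r_2,1/r_2,1/r_1$. Let $\varLambda_j$ be spanned by the first $j$ of these vectors. Note that $\varLambda_2$ is isotropic. For $t\geqslant1$ and a large constant $A$, the sums of $(1+t|v|)^{-A}$ over
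\[
\varLambda_1\smallsetminus\{0\},\qquad\varLambda\smallsetminus\varLambda_1,\qquad\varLambda\smallsetminus\varLambda_2,\qquad\varLambda
\]
are respectively
\begin{equation}\label{eq: lattice sums}
O\Big(\frac1{tr_1}\Big),\qquad O\Big(\frac1{t^2r_1r_2}\Big),\qquad O\Big(\frac{r_2^5}{r_1}\Big),\qquad O\Big(\frac1{r_1r_2}\Big).
\end{equation}

First let $\sqrt Pr_2\geqslant1$. In an independent pair, both vectors are non-zero and at most one lies in $\varLambda_1$. Hence
\[
\Phi(g)\ll R\sqrt P\bigg(\frac1{\sqrt Pr_1}\cdot\frac1{Rr_1r_2}+\frac1{Pr_1r_2}\Big(\frac1{\sqrt Rr_1}+\frac1{Rr_1r_2}\Big)\bigg)\ll\frac1{r_1^2r_2}.
\]

Now let $\sqrt Pr_2<1$. Then $R\sqrt P\leqslant r_2^{-3}$, so by \eqref{eq: lattice sums} the pairs outside $\varLambda_2\times\varLambda_2$ contribute $O(r_2/r_1^2)$. To the complete sum over $\varLambda_2\times\varLambda_2$ we apply Poisson summation. The zero frequency vanishes by \eqref{eq: balanced}, and the dual lattice has spacing at least $1/(\sqrt Pr_2)>1$. So the complete sum contributes
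\[
\ll R\sqrt P\cdot\frac{\sqrt Pr_2}{PRr_1^2r_2^2}=\frac1{r_1^2r_2}.
\]

It remains to remove the dependent pairs in $\varLambda_2\times\varLambda_2$. Since $F(0,0)=0$, they may be split into the sets $\BZ v_0\times\BZ v_0$, for primitive $\pm v_0\in\varLambda_2$. We have
\[
\sum_{v,w\in\BZ v_0}F(\sqrt Pv,\sqrt Rw)\ll\frac1{\sqrt R|v_0|(1+\sqrt R|v_0|)^2}.
\]
This is the trivial estimate if $\sqrt P|v_0|\geqslant1$, and otherwise it follows from Poisson summation and \eqref{eq: balanced} as above. Apart from the two generators of $\varLambda_1$, there are $O(t^2/r_1r_2)$ primitive $v_0\in\varLambda_2$ with $|v_0|\leqslant t$. So the dependent pairs contribute
\[
\ll R\sqrt P\Big(\frac1{\sqrt Rr_1}+\frac1{Rr_1r_2}\Big)\ll\frac1{r_1r_2^2}\leqslant\frac1{r_1^2r_2}.
\]
This completes the proof of Lemma \ref{lem: theta}.

\section{Estimate for the Elliptic Coefficients: Proof of Proposition \ref{prop: mean square}}

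\subsection{A Large Sieve on the Heisenberg Group}

For $v=(\lambda,\mu)\in\BR^2$ and $\varsigma\in\BR$, put
\[
\bu(v,\varsigma)=\begin{pmatrix}1&0&0&\mu\\\lambda&1&\mu&\varsigma\\0&0&1&-\lambda\\0&0&0&1\end{pmatrix}=\mathbf n\begin{pmatrix}0&\mu\\\mu&\varsigma+\lambda\mu\end{pmatrix}\mathbf m\begin{pmatrix}1&0\\\lambda&1\end{pmatrix}.
\]
These matrices form the Heisenberg group $\mathcal N$, with
\[
\bu(v_1,\varsigma_1)\bu(v_2,\varsigma_2)=\bu(v_1+v_2,\varsigma_1+\varsigma_2+\det(v_1,v_2)).
\]
For $h\in\BZ_+$, let $\mathcal H_h$ be the subspace of $L^2(\mathcal N(\BZ)\backslash\mathcal N)$ on which the center acts by $e(h\varsigma)$. For $v\in\BZ^2$, define a unitary operator on $\mathcal H_h$ by
\[
(\mathsf U_v\phi)(\bu)=\phi(\bu(v/2h,0)\bu).
\]
It is well defined because the commutators of $\bu(v/2h,0)$ with $\mathcal N(\BZ)$ act trivially. We have
\begin{equation}\label{eq: Weyl}
\mathsf U_{v_2}\mathsf U_{v_1}=e(\det(v_1,v_2)/4h)\mathsf U_{v_1+v_2},\qquad\mathsf U_{2hv}=1.
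\end{equation}
In particular, $\mathsf U_{rv}=\mathsf U_v^r$, and $\mathsf U_v$ depends only on $v$ modulo $4h$. For primitive $v$, let
\[
\Pi_v=\frac1{2h}\sum_{r\,(\mathrm{mod}\,2h)}(-1)^r\mathsf U_{rv}
\]
be the projection onto the $(-1)$-eigenspace of $\mathsf U_v$. It depends only on the class of $v$ in the projective line $\mathbf P_h=\mathbf P^1(\BZ/4h\BZ)$.

\begin{lem}\label{lem: sieve}
For $\phi\in\mathcal H_h$ we have $\sum_{v\in\mathbf P_h}\|\Pi_v\phi\|^2\ll C(h)\|\phi\|^2$.
\end{lem}

\begin{proof}
Let $v_1,v_2\in\BZ^2$ satisfy $\det(v_1,v_2)=1$. For $m$ modulo $2h$, let $\mathsf E_m$ be the projection onto the $e(m/2h)$-eigenspace of $\mathsf U_{v_1}$. By \eqref{eq: Weyl}, $\mathsf U_{rv_2}$ maps the range of $\mathsf E_m$ to that of $\mathsf E_{m-r}$, and
\[
\mathsf U_{r(v_2+jv_1)}\mathsf E_m=e\Big(\frac{j(m^2-(m-r)^2)}{4h}\Big)\mathsf U_{rv_2}\mathsf E_m.
\]
Summing over $j$, we get
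\[
\sum_{j\,(\mathrm{mod}\,4h)}\Pi_{v_2+jv_1}=2\sum_{\substack{m,r\,(\mathrm{mod}\,2h)\\(m-r)^2\equiv m^2\,(\mathrm{mod}\,4h)}}(-1)^r\mathsf U_{rv_2}\mathsf E_m.
\]
For odd $p$, a residue class has at most $p^a$ square roots modulo $p^{2a}$ and at most $2p^a$ modulo $p^{2a+1}$. For $p=2$ the same holds up to a constant. So the operator above is a self-adjoint block matrix with $O(\tau(h_1)h_2)$ non-zero blocks in each column, each of norm at most $2$. By Schur's test, its norm is $O(\tau(h_1)h_2)$.

Now average over $(v_1,v_2)\in\SL_2(\BZ/4h\BZ)$. For each $j$, the class of $v_2+jv_1$ is uniformly distributed in $\mathbf P_h$. Hence
\[
\frac{4h}{|\mathbf P_h|}\sum_{v\in\mathbf P_h}\|\Pi_v\phi\|^2\ll\tau(h_1)h_2\|\phi\|^2.
\]
The lemma follows, as $|\mathbf P_h|=4h\prod_{p|2h}(1+1/p)$.
\end{proof}

\subsection{Set-up}

Embed $\SL_2$ in $\Symp_4$ by letting it act on the first and third coordinates. Then $\gamma^{-1}\bu(v,\varsigma)\gamma=\bu(v\gamma,\varsigma)$, and $\mathcal J=\mathcal N\rtimes\SL_2(\BR)$ is the stabilizer of $e_4=(0,0,0,1)$. Put
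\[
\boldsymbol a=\mathrm{diag}(1,H^{-1/2},1,H^{1/2}),
\]
which commutes with $\SL_2(\BR)$. For $\sigma\in\SL_2(\BR)$, let $\Phi_{\sigma,h}$ be the projection to $\mathcal H_h$ of the function $\bu\mapsto\Phi(\bu\sigma\boldsymbol a)$. Write $\Pi=\Pi_{(0,1)}$ and define
\[
\mathcal I_h(\Phi)=\int_{1/L}^{2/L}\!\!\int_0^1\!\!\int_0^{2\pi}\|\Pi\Phi_{g_{x+iy}k_\vartheta,h}\|^2\,\frac{\nd\vartheta\,\nd x\,\nd y}{y^2},
\]
where $k_\vartheta\in\mathrm{SO}_2$ is the rotation by $\vartheta$. Let $\dot\Phi(g)$ be the derivative of $\Phi(gk_\vartheta)$ at $\vartheta=0$. We shall prove that, for a suitable $W$ in Lemma \ref{lem: theta},
\begin{gather}
\sum_{l\sim L}|a(h,l)|^2\ll H^{5/2}L^{1/2}\big(\mathcal I_h(\Phi)+\mathcal I_h(\dot\Phi)\big),\qquad h\sim H,\label{eq: lower}\\
\sum_{h\sim H}\frac{\mathcal I_h(\Phi)+\mathcal I_h(\dot\Phi)}{C(h)}\ll\Up\,\frac{L^2}{H^2}\log^2(2L).\label{eq: upper}
\end{gather}
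Together these give Proposition \ref{prop: mean square}.

\subsection{Proof of \eqref{eq: lower}}

We have $\bu((\lambda,\mu),\varsigma)g_{x+iy}\boldsymbol a=\mathbf n(S)\mathbf m(U_\lambda)$, where
\[
S=\begin{pmatrix}x&\mu+\lambda x\\\mu+\lambda x&\varsigma+\lambda\mu+\lambda^2x\end{pmatrix},\qquad U_\lambda=\begin{pmatrix}1&0\\\lambda&1\end{pmatrix}\begin{pmatrix}y^{1/2}&0\\0&H^{-1/2}\end{pmatrix}.
\]
For fixed $\lambda$, the matrix $S$ covers a period once as $(x,\mu,\varsigma)$ runs over $[0,1)^3$. The projection to $\mathcal H_h$ keeps the Fourier terms with $T=\left(\begin{smallmatrix}*&t/2\\t/2&h\end{smallmatrix}\right)$, and $\mathsf U_{(0,1)}$ multiplies such a term by $e(t/2h)$. So $\Pi$ keeps those with $t\equiv h\pmod{2h}$.

Among these are the distinct matrices $T_{h,l}\big[\left(\begin{smallmatrix}1&0\\j&1\end{smallmatrix}\right)\big]$, $j\in\BZ$, for which $a(T)=a(h,l)$. Apply Bessel's inequality and Lemma \ref{lem: theta} (1), and combine the sum over $j$ with the integral over $\lambda\in[0,1]$. This gives
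\[
\int_0^1\|\Pi\Phi_{g_{x+iy},h}\|^2\nd x\geqslant\frac{y^2}{H^2}\sum_{l\sim L}|a(h,l)|^2\int_{\BR}|W(T_{h,l}[U_\lambda])|^2\nd\lambda.
\]
The matrix $T_{h,l}[U_\lambda]$ belongs to the quadratic form
\[
\frac{ly}4t_1^2+\frac hH\Big(t_2+\big(\lambda-\tfrac12\big)\sqrt{yH}\,t_1\Big)^2.
\]
For $h\sim H$, $l\sim L$, $y\sim1/L$, and $|\lambda-1/2|\leqslant\sqrt{L/H}$, it stays in a fixed compact set of positive forms. Choose $W$ equal to $1$ on this set. The $\lambda$-integral is then at least $\sqrt{L/H}$.

Finally, the Sobolev inequality on the circle gives
\[
\|\Pi\Phi_{\sigma,h}\|^2\ll\int_0^{2\pi}\big(\|\Pi\Phi_{\sigma k_\vartheta,h}\|^2+\|\Pi\dot\Phi_{\sigma k_\vartheta,h}\|^2\big)\nd\vartheta.
\]
Integrating against $\nd y/y^2$, we obtain \eqref{eq: lower}.

\subsection{Proof of \eqref{eq: upper}}

We use only automorphy and Lemma \ref{lem: theta} (2), so the argument for $\Phi$ applies equally to $\dot\Phi$.

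Let $\gamma\in\SL_2(\BZ)$ have bottom row $v$. Then $\Phi_{\gamma\sigma,h}(\bu)=\Phi_{\sigma,h}(\gamma^{-1}\bu\gamma)$, and therefore
\[
\|\Pi\Phi_{\gamma\sigma,h}\|=\|\Pi_v\Phi_{\sigma,h}\|.
\]
Since $\mathrm{Im}(\gamma\sigma i)=|v\sigma|^{-2}$, folding the integral gives
\[
\mathcal I_h(\Phi)=\int_{\SL_2(\BZ)\backslash\SL_2(\BR)}\sum_{\substack{v\in\BZ^2\text{ primitive}\\L/2\leqslant|v\sigma|^2\leqslant L}}\|\Pi_v\Phi_{\sigma,h}\|^2\,\nd\sigma.
\]
If the sum is non-empty, then every non-zero vector of the unimodular lattice $\BZ^2\sigma$ has length at least $(2L)^{-1/2}$. Call the set of $\sigma$ with this last property $\mathcal S$.

The vectors $v$ in a given class of $\mathbf P_h$ are primitive vectors of a sublattice of index $4h$. A lattice of covolume $4h$ has $O(1+L/h)$ primitive vectors of length at most $\sqrt L$. So each class occurs $O(L/H)$ times. By Lemma \ref{lem: sieve} and the orthogonality of the spaces $\mathcal H_h$,
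\begin{equation}\label{eq: to Klingen}
\sum_{h\sim H}\frac{\mathcal I_h(\Phi)}{C(h)}\ll\frac LH\int_{\mathcal S}\int_{\mathcal N(\BZ)\backslash\mathcal N}|\Phi(\bu\sigma\boldsymbol a)|^2\,\nd\bu\,\nd\sigma.
\end{equation}

Let $\sigma\in\mathcal S$ and $0\neq m\in\BZ^4$. The vector $m\bu\sigma\boldsymbol a$ has length at least $H^{-1/2}$ if $m_2\neq0$, at least $(2L)^{-1/2}$ if $m_2=0$ and $(m_1,m_3)\neq(0,0)$, and at least $H^{1/2}$ otherwise. So $r_1(\bu\sigma\boldsymbol a)\gg L^{-1/2}$.

Bound $|\Phi|^2$ in \eqref{eq: to Klingen} by $\Up\,r_1^{-4}r_2^{-2}$. This majorant changes by a bounded factor under right translation by a fixed compact set. The map $g\mapsto e_4g$ identifies $\mathcal J\backslash\Symp_4(\BR)$ with $\BR^4\smallsetminus\{0\}$ and its Lebesgue measure. The shell $|e_4g|\sim\sqrt H$ has volume $\asymp H^2$, and it is reached from $\boldsymbol a$ by such translations. We may therefore average over the shell, and then fold from $\mathcal J(\BZ)$ to $\Symp_4(\BZ)$. It follows that the double integral in \eqref{eq: to Klingen} is
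\[
\ll\frac{\Up}{H^2}\int_{\substack{\Symp_4(\BZ)\backslash\Symp_4(\BR)\\r_1(g)\gg L^{-1/2}}}\frac{\#\{m\in\BZ^4:|mg|\leqslant2\sqrt H\}}{r_1(g)^4r_2(g)^2}\,\nd g.
\]
By \eqref{eq: Siegel}, and since $H\leqslant L$, the numerator is
\[
\ll\prod_{j=1,2}\big(1+\sqrt H/r_j\big)\big(1+\sqrt Hr_j\big)\ll\prod_{j=1,2}\big(H+\sqrt H/r_j\big)\ll HL.
\]
By \eqref{eq: volume}, the integral of $r_1^{-4}r_2^{-2}$ over each of the $O(\log^2(2L))$ dyadic ranges of $(r_1,r_2)$ is $O(1)$. So the double integral in \eqref{eq: to Klingen} is $O(\Up(L/H)\log^2(2L))$, and \eqref{eq: upper} follows.

\section{Proof of Theorems \ref{thm: every} and \ref{thm: almost all}}\label{sec: final}

\subsection{Summation over the Blocks}

Let $Q$ be the power of $2$ with $k\sim Q$. The third moment is $\mathcal M(\Psi,\Psi,\Psi)$, which we expand by \eqref{eq: dyadic}. For blocks of arbitrary heights, trivial estimation on the defining contours shows that $\mathcal M$, $\mathcal D$, $\mathcal C$, and $\mathcal B$ are $O\big(k^6\prod_j(Y_j^{-1}+Y_j^{-2})\big)$. So in the expansion of each of these forms at $(\Psi,\Psi,\Psi)$, we may impose or remove the conditions $Q^{-1}\leqslant Y_j\leqslant Q^8$ with error $O(1/k)$.

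Reorder each remaining triple as in \eqref{eq: order}, and apply Lemmas \ref{lem: diag}, \ref{lem: cent}, and \ref{lem: reg}. By symmetry, the terms $\mathcal D+\mathcal C$ add up to $(\mathcal D+\mathcal C)(\Psi,\Psi,\Psi)+O(1/k)$.

The form $\mathcal B$ is symmetric only in its first two arguments, and it occurs with the highest block in the last place. Moving its $v$-contour to $\mathrm{Re}(v)=-1$ shows that $\mathcal B\ll Y_3/(kY_1^2Y_2^2)$, whatever the order of the heights. So if one of the two lower blocks is put in the last place, the value is $O(\Up/k)$. We add these two values for each triple. The terms $\mathcal B$ then add up to $3\mathcal B(\Psi,\Psi,\Psi)+O(1/k)$.

By Lemma \ref{lem: main term}, we conclude that
\begin{equation}\label{eq: E(k)}
E(k)\ll k^{-1/2+\ve}+\sum_{Q^{-1}\leqslant Y_2\leqslant Y_1\leqslant Y_3\leqslant Q^8}\ell(Y_1)\ell(Y_2)\ell(Y_3)\,|\mathcal E_k|.
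\end{equation}

By \eqref{eq: support of V}, we may restrict \eqref{eq: Ek} to a range $n\asymp Q/Y_3$ that does not depend on $k\sim Q$. Split the terms with $h\leqslant l$ into dyadic pieces $\mathcal E_k(H,L)$, with $h\sim H$ and $l\sim L$. In such a piece,
\begin{equation}\label{eq: piece}
1\leqslant H\leqslant L\asymp n\asymp Q/Y_3,\qquad\sin\theta\asymp\sqrt{H/L},\qquad|\partial\theta/\partial l|\asymp H^{1/2}L^{-3/2}.
\end{equation}
For the terms with $h>l$, the same estimates hold with $h$ and $l$ exchanged. As $a(h,l)=a(l,h)$, they are treated identically.

\subsection{Proof of Theorem \ref{thm: every}}

We have
\[
\sum_{h\sim H}C(h)\ll H\log(2H)\sum_{h_2\leqslant\sqrt{2H}}\frac1{h_2}\prod_{p|h_2}\Big(1+\frac1p\Big)\ll H\log^2(2H).
\]
So Proposition \ref{prop: mean square} and the Cauchy--Schwarz inequality give
\[
\sum_{h\sim H}\sum_{l\sim L}|a(h,l)|\ll\Up H^{3/4}L^{7/4}\log^2k.
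\]
By \eqref{eq: piece}, it follows that $\mathcal E_k(H,L)\ll\Up k^{-1}H^{1/4}L^{3/4}\log^2k$. Summing over the pieces, we get $\mathcal E_k\ll\Up Y_3^{-1}\log^2k$. The series
\[
\sum_{Y_2\leqslant Y_1\leqslant Y_3}\Up\,\ell(Y_1)\ell(Y_2)\ell(Y_3)/Y_3
\]
converges, so \eqref{eq: E(k)} gives $E(k)\ll\log^2k$.

\subsection{Proof of Theorem \ref{thm: almost all}}

By \eqref{eq: E(k)}, it suffices to show that
\begin{equation}\label{eq: variance}
\sum_{k\sim Q}|\mathcal E_k(H,L)|^2\ll\Up Q^{\ve}.
\end{equation}
We may also restrict $h=h_1h_2^2$ to a dyadic range $h_2\sim\varDelta$. There are $O(H/\varDelta)$ such $h$, and they satisfy $C(h)\ll\varDelta Q^{\ve}$.

Insert \eqref{eq: V} with the contour at $\mathrm{Re}(s)=0$, where $|\Gamma_k(s)|\leqslant1$ and $\wt\psi_3$ has bounded $L^1$-norm. As $c_k\ll1/Q$, we are reduced to bounding
\begin{equation}\label{eq: sieve sum}
\frac1{Q^2}\sum_{k\sim Q}\Big|\sum_{h,l}b(h,l)e^{\pm i\kappa\theta}\Big|^2,
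\end{equation}
with coefficients $b(h,l)\ll H^{-1/2}L^{-1}|a(h,l)|$ independent of $k$. By Proposition \ref{prop: mean square},
\[
\sum_{h,l}|b(h,l)|^2\ll\Up\varDelta Q^{\ve}\sqrt{L/H}.
\]
By \eqref{eq: piece}, an interval of length $1/Q$ contains $\theta$ for at most
\[
N_0\ll\frac H\varDelta\Big(1+\frac{L^{3/2}}{QH^{1/2}}\Big)
\]
pairs $(h,l)$. Divide the pairs into $O(N_0)$ sets in each of which the angles are $1/Q$-spaced, and apply the dual form of the classical large sieve \cite[Theorem 7.7]{IK} to each set. We find that \eqref{eq: sieve sum} is
\[
\ll\frac{N_0}Q\sum_{h,l}|b(h,l)|^2\ll\Up Q^{\ve}\bigg(\frac{\sqrt{HL}}Q+\frac{L^2}{Q^2}\bigg)\ll\Up Q^{\ve},
\]
since $L\ll\Up Q$. This proves \eqref{eq: variance}, and hence the theorem.

\appendix

\section{Stationary Phase: Proof of Lemma \ref{lem: orbital}}\label{app}

On the supports of $\chi_1$ and $\chi_2$, the quantity $|\alpha(g_z^{-1}g_jg_w)|$ is at least $1$ and is $\gg\|g_j\|$. Also, a main term in (2) or (3) can be non-zero only if $g_1$ and $g_2$ are bounded. This gives (1). From now on $g_1$ and $g_2$ are bounded, and $\delta=g_1g_2^{-1}$.

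We first integrate over $w$. Let $\alpha_z,\beta_z$ be the values of $\alpha,\beta$ at $g_z^{-1}\delta g_z$, and put $\zeta_z=\beta_z/\alpha_z$. Let $\omega$ be the image of $g_z^{-1}g_2w$ in the unit disc. Multiplication in $\mathrm{SU}(1,1)$ shows that the kernel in $I(g_1,g_2)$ equals
\[
\alpha_z^{-k}(1+\zeta_z\bar\omega)^{-k}(1-|\omega|^2)^k.
\]
Since $|\alpha|\geqslant1$, its absolute value is at most $(1-|\omega|^2)^{k/2}$. Expand
\[
\chi_2(w)=\sum_{i+j\leqslant3}c_{ij}(z)\omega^i\bar\omega^j+O(|\omega|^4),
\]
where the $c_{ij}$ have bounded derivatives and $c_{00}(z)=\chi_2(g_2^{-1}z)$. The remainder contributes $O(1/k)$ to $I(g_1,g_2)$. By the binomial series and the beta integral,
\[
\frac{\kappa}{4\pi}\int\omega^i\bar\omega^j\frac{(1-|\omega|^2)^k}{(1+\zeta_z\bar\omega)^k}\,\nd\mu=(-\zeta_z)^{i-j}\frac{i!\,\Gamma(k+i-j)}{(i-j)!\,\Gamma(k+i)}
\]
for $i\geqslant j$, and the integral is zero for $i<j$. Hence
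\begin{equation}\label{eq: one variable}
I(g_1,g_2)=\frac{\kappa}{4\pi}\int_{\BH}A(z)\alpha_z^{-k}\,\nd\mu(z)+O(1/k).
\end{equation}
Here $A$ is supported in the support of $\chi_1$, its derivatives are bounded uniformly in $k$, and
\begin{equation}\label{eq: amplitude}
A(z)=\chi_1(z)\chi_2(g_2^{-1}z)+O(1/k)\qquad\text{whenever }\delta z=z.
\end{equation}
If $\delta=\pm1$, then $\alpha_z^{-k}=1$, and (2) follows.

For (3), write $\alpha_z=t+iq(z)$, where $t=\frac12\mathrm{tr}\,\delta$ does not depend on $z$. On the support of $A$, all derivatives of $q$ are $O(u)$, and a direct calculation with the hyperbolic gradient gives
\[
|\nabla q|^2=|\beta_z|^2=q^2+t^2-1,\qquad q^2+|\nabla q|^2\asymp u^2.
\]
If $\delta$ is elliptic, then $t=\cos\theta$ and $q(z)=\sin\theta\cosh r$, where $r$ is the distance from $z$ to $z_0$.

Suppose that $\delta$ is not elliptic, or that $z_0$ is at distance at least $1$ from the support of $\chi_1$. Then $|\nabla q|\asymp u$. Integrate by parts twice along $\nabla q/|\nabla q|^2$. Each step gains a factor $1/ku$, and $|\alpha_z|\geqslant1$. So \eqref{eq: one variable} is $O(1/ku^2)$, as required.

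In the remaining case, $|\sin\theta|\asymp u$. The mean of $A$ over the circle of radius $r$ about $z_0$ is a smooth even function of $r$. So it equals $A^\circ(\cosh r)$, where $A^\circ$ has bounded support and bounded derivatives on $[1,\infty)$. In polar coordinates, two integrations by parts show that the main term of \eqref{eq: one variable} is
\[
\frac\kappa2\int_1^\infty\frac{A^\circ(x)\,\nd x}{(\cos\theta+ix\sin\theta)^k}=\frac{e^{-i\kappa\theta}}{2i\sin\theta}A(z_0)+O\Big(\frac1{ku^2}\Big).
\]
As $u\ll1$, part (3) now follows from \eqref{eq: amplitude}.

\begin{thebibliography}{CFKRS}

\bibitem[Asa]{Asai}
T.~Asai.
\newblock On certain Dirichlet series associated with Hilbert modular forms and Rankin's method.
\newblock {\em Math. Ann.}, 226(1):81--94, 1977.

\bibitem[CFKRS]{CFKRS}
J.~B. Conrey, D.~W. Farmer, J.~P. Keating, M.~O. Rubinstein, and N.~C. Snaith.
\newblock Integral moments of $L$-functions.
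\newblock {\em Proc. London Math. Soc. (3)}, 91(1):33--104, 2005.

\bibitem[DK]{DK}
S.~Das and R.~Khan.
\newblock The third moment of symmetric square $L$-functions.
\newblock {\em Q. J. Math.}, 69(3):1063--1087, 2018.

\bibitem[EZ]{EZ}
M.~Eichler and D.~Zagier.
\newblock {\em The Theory of Jacobi Forms}. Progress in Mathematics, Vol.~55.
\newblock Birkh\"auser, Boston, 1985.

\bibitem[IK]{IK}
H.~Iwaniec and E.~Kowalski.
\newblock {\em Analytic Number Theory}. AMS Colloquium Publications, Vol.~53.
\newblock American Mathematical Society, Providence, RI, 2004.

\bibitem[KR]{KR}
S.~S. Kudla and S.~Rallis.
\newblock A regularized Siegel--Weil formula: the first term identity.
\newblock {\em Ann. of Math. (2)}, 140(1):1--80, 1994.

\bibitem[Kri]{Kri}
M.~Krishnamurthy.
\newblock The Asai transfer to $\mathrm{GL}_4$ via the Langlands--Shahidi method.
\newblock {\em Int. Math. Res. Not.}, (41):2221--2254, 2003.

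\bibitem[KS]{KS}
W.~Kohnen and N.-P. Skoruppa.
\newblock A certain Dirichlet series attached to Siegel modular forms of degree two.
\newblock {\em Invent. Math.}, 95(3):541--558, 1989.

\bibitem[LQ1]{LQ1}
C.~Li and Z.~Qi.
\newblock On the second moment of $L(1/2,\As(f))$.
\newblock arXiv:2607.13490, 2026.

\bibitem[LQ2]{LQ2}
C.~Li and Z.~Qi.
\newblock On the second moment of $L(1/2,\As(f)\times\phi)$.
\newblock arXiv:2607.13484, 2026.

\bibitem[Luo1]{Luo1}
W.~Luo.
\newblock Poincar\'e series and Hilbert modular forms.
\newblock {\em Ramanujan J.}, 7(1-3):129--140, 2003.

\bibitem[Luo2]{Luo2}
W.~Luo.
\newblock Moments of the central $L$-values of the Asai lifts.
\newblock {\em Canad. Math. Bull.}, 67(3):796--804, 2024.

\bibitem[Nel]{Nelson}
P.~D. Nelson.
\newblock Quantum variance on quaternion algebras, I.
\newblock arXiv:1601.02526, 2016.

\bibitem[Ram]{Ram}
D.~Ramakrishnan.
\newblock Modularity of solvable Artin representations of $\mathrm{GO}(4)$-type.
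\newblock {\em Int. Math. Res. Not.}, (1):1--54, 2002.

\bibitem[Shi]{Shimizu}
H.~Shimizu.
\newblock On traces of Hecke operators.
\newblock {\em J. Fac. Sci. Univ. Tokyo Sect. I}, 10:1--19, 1963.

\bibitem[Sou]{Sound}
K.~Soundararajan.
\newblock Nonvanishing of quadratic Dirichlet $L$-functions at $s=\frac12$.
\newblock {\em Ann. of Math. (2)}, 152(2):447--488, 2000.

\bibitem[WF]{WF}
W.~K. Wootters and B.~D. Fields.
\newblock Optimal state-determination by mutually unbiased measurements.
\newblock {\em Ann. Physics}, 191(2):363--381, 1989.

\bibitem[Yos]{Yoshida}
H.~Yoshida.
\newblock Siegel's modular forms and the arithmetic of quadratic forms.
\newblock {\em Invent. Math.}, 60(3):193--248, 1980.

\end{thebibliography}

\end{document}
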